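\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{assume}{Assumption}
\newtheorem{hyp}{H}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{\bf Adaptation with Optimal Disturbance Gain in Systems with Unstable Target Dynamics and Arbitrary Nonlinear Parametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
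Tyukin, Prokhorov and van Leeuwen showed that a system can be adapted to unstable target dynamics by making the mismatch between the uncertainty and its compensator square integrable. Their theorem requires a monotone parametrization, two-sided growth bounds, and a solution of a partial differential equation. We remove all three requirements. For every continuous parametrization we construct a derivative-free algorithm whose mismatch energy is at most the disturbance energy plus an arbitrarily small multiple of the squared initial parameter error. The disturbance gain is therefore one, which is optimal. No excitation and no Lyapunov function of the target dynamics are needed. The state of the algorithm is a function on the parameter set, and we show that an infinite-dimensional state is in general necessary: there is a smooth plant with one unknown parameter for which no finite-dimensional Lipschitz algorithm guarantees both bounded solutions and finite mismatch energy.
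\end{abstract}

\section{Introduction}

Physical and biological models often depend nonlinearly on their parameters, and their desired motions need not be Lyapunov stable. A controller for such a model should cancel the uncertainty and leave the intended dynamics intact. Tyukin, Prokhorov and van Leeuwen \cite{TPL} made this precise by requiring that the mismatch between the uncertainty and its compensator belong to $L_2$. Their main theorem achieves this under $L_2$ disturbances, and deduces boundedness and convergence to the target set. It rests on three structural conditions, Assumptions 3--5 of \cite{TPL}. The uncertainty must be monotone in a linear functional of the parameters, with growth rate at most $D$. That rate must be at least some $D_1>0$. Finally, a realizability equation in partial derivatives must be solvable. The resulting bound on the gain from disturbance to mismatch is $D/D_1$.

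Later work relaxed these conditions in several ways. The immersion and invariance method treats monotone parametrizations \cite{LOSC}, and filters can replace the partial differential equation \cite{KSA,WK}. The robust design of \cite{WK} assumes local monotonicity, persistent excitation, and a Lyapunov function of the target dynamics. Mirror descent and momentum versions of the algorithm of \cite{TPL} are given in \cite{BS}, under the same monotonicity assumption. Non-monotone models admit observers under persistent excitation \cite{TSNL}. The nonparametric scheme of \cite{BTS} adapts a density over parameters, and is driven by a Lyapunov function of the error dynamics.

In discrete time, general parametrizations are treated in \cite{Li}, with sublinear growth of the cumulative prediction error under stochastic noise. Finite cumulative error for noise-free online regression is obtained in \cite{DMM}. Disturbance gain one is classical for linear parametrizations, and is known locally for nonlinear ones \cite{HSK}.

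Here we obtain the conclusions of the main theorem of \cite{TPL}

$\bullet$ for every continuous dependence on the parameters, without monotonicity or growth bounds;

$\bullet$ without a realizability equation;

$\bullet$ globally, with the optimal gain $1$ in place of $D/D_1$.

\noindent The control remains non-dominating, since it is an average of certainty-equivalence controls. For smooth plants the algorithm is Lipschitz on bounded sets and its state is bounded. That state is infinite-dimensional, and our second theorem shows that this cannot be avoided in the class of such algorithms. An obstruction to finite-dimensional output regulation is known for unstructured perturbations of the plant \cite{BAM}. In our example the plant is known up to one real number.

The design combines several known ideas. Virtual algorithms and their finite forms are taken from \cite{TPL}. Evaluating the regressor at a filter state follows \cite{KSA}. Averaging over candidate models is familiar from multiple-model control, and we measure the averaging distribution in a kernel norm \cite{SGSS}. The regularized maximum and its storage function come from continuous-time online learning \cite{KM,MS}. The lower bound uses Gromov's waist inequality \cite{Gromov,Klartag}, which is applied to recovery from adaptive measurements in \cite{Rec}.

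Sections 2 and 3 fix the notation and the problem. Section 4 presents the algorithm and the theorems. Extensions and limitations are discussed in Section 5, an example is given in Section 6, and Section 7 concludes. The proofs are in the Appendix.

\section{Notation}

The Euclidean norm is $\|\cdot\|$, the norm of $L_p[t_0,T]$ is $\|\cdot\|_{p,[t_0,T]}$, and $L_\bfg\psi$ is the Lie derivative of $\psi$ along $\bfg$.

Let $\Omega\subset\R^d$ be compact. The space $C(\Omega)$ carries the supremum norm $\|\cdot\|_C$. We write $\cP$ for the set of Borel probability measures on $\Omega$, $\delta_\vt$ for the unit mass at $\vt$, and $\ip{\mu}{S}=\int S\,d\mu$.

Fix $s>d/2+1$. Let $\cH$ be the Hilbert space of restrictions to $\Omega$ of functions from the Sobolev space $H^s(\R^d)$, with the quotient norm. It contains the restrictions of all smooth functions, so it is dense in $C(\Omega)$. By the Sobolev embedding we may scale the norm so that $\|\sigma\|_\cH$ bounds both $\|\sigma\|_C$ and the Lipschitz constant of $\sigma$. Bounded subsets of $\cH$ are then precompact in $C(\Omega)$. For a signed measure $\nu$ put $\|\nu\|_*=\sup\{\ip{\nu}{\sigma}:\|\sigma\|_\cH\le1\}$. This is a norm induced by an inner product, and
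\begin{equation}\label{eq:delta}
\|\delta_\vt-\delta_{\vt'}\|_*\le\|\vt-\vt'\|.
\end{equation}

\section{Problem Formulation}

Consider the system
\begin{equation}\label{eq:plant}
\dot\x=\bff(\x,\theta)+\bfg(\x)u+\bfb(\x,t)\eps(t),\qquad \x\in\R^n,\ u\in\R.
\end{equation}
The parameter $\theta\in\Omega$ and the continuous scalar disturbance $\eps$ are unknown. The set $\Omega$ is known; Section 5 removes this requirement. The target set is the zero set of a $C^1$ function $\psi(\x,t)$ with $L_\bfg\psi\ne0$ everywhere. Put $f(\x,\theta,t)=L_{\bff(\x,\theta)}\psi(\x,t)$. Given a compensator $\hat f(t)$, we use the feedback of \cite{TPL},
\begin{equation}\label{eq:control}
u=(L_\bfg\psi)^{-1}\bigl(-\hat f-\varphi(\psi,t)-\partial\psi/\partial t\bigr),
\end{equation}
and the error model
\begin{equation}\label{eq:error}
\dot\psi=-\varphi(\psi,t)+\Delta(t)+\eps(t),\qquad \Delta(t)=f(\x(t),\theta,t)-\hat f(t).
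\end{equation}
We call $\Delta$ the {\it mismatch}. Known parameters of $\varphi$ are suppressed.

If $L_\bfb\psi=1$, for instance if $\bfb=\bfg/L_\bfg\psi$, then (\ref{eq:error}) follows from (\ref{eq:plant}) and (\ref{eq:control}). In \cite{TPL} the disturbance is inserted in the error model only, which corresponds to $\bfb=0$. To cover both cases we regard (\ref{eq:plant}), (\ref{eq:error}) as equations for a measured pair $(\x,\psi)$ with initial value $(\x_0,\psi_0)$, and allow any known $\bfb$.

Throughout, $\bff,\bfg,\bfb,\varphi$ are continuous, and $f$ is locally Lipschitz in $(\x,t)$ uniformly over $\Omega$. Nothing beyond continuity is asked of the dependence on $\theta$. We keep the first two assumptions of \cite{TPL}.

\begin{assume}[Target operator]\label{as:psi}
There is a locally bounded function $\tilde\gamma$ such that every solution on $[t_0,T]$ satisfies
$\|\x\|_{\infty,[t_0,T]}\le\tilde\gamma(\x_0,\theta,\|\psi\|_{\infty,[t_0,T]})$.
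\end{assume}

\begin{assume}[Target dynamics operator]\label{as:gain}
There is a function $\gamma_{\infty,2}$, non-decreasing in its second argument, such that every solution of
\begin{equation}\label{eq:target}
\dot\psi=-\varphi(\psi,t)+\zeta(t)
\end{equation}
on $[t_0,T]$ satisfies $\|\psi\|_{\infty,[t_0,T]}\le\gamma_{\infty,2}(\psi_0,\|\zeta\|_{2,[t_0,T]})$.
\end{assume}

As in \cite{TPL}, statements about limits need some uniformity in time. Both hypotheses below hold automatically when the data do not depend on $t$.

\begin{hyp}\label{h:1}
The functions $f,\bfb,\varphi$ are bounded for bounded $\x,\psi$, uniformly in $t$ and over $\Omega$.
\end{hyp}

\begin{hyp}\label{h:2}
For each bounded $U\subset\R^n$, the function $f$ is uniformly continuous on $U\times\Omega\times\R_+$, and $(L_\bfg\psi)^{-1}$ and $\partial\psi/\partial t$ are bounded on $U\times\R_+$.
\end{hyp}

The next definition describes algorithms that use neither discontinuities nor gains growing with time.

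\begin{defn}[Regular algorithm]
An algorithm is regular if it has the form
\[
\dot z=A(z,\x,\psi,t),\qquad \hat f=h(z,\x,\psi,t),
\]
where $z$ lies in a Hilbert space, $z(t_0)$ does not depend on $\theta$ or $\eps$, and $A,h$ are continuous and are Lipschitz in $(z,\x,\psi)$ on bounded sets, uniformly in $t$. Its order is the dimension of that space.
\end{defn}

For smooth time-invariant data, the algorithm of \cite{TPL} is regular of order $d$.

\section{Main Results}

Choose an initial guess $\theta_0\in\Omega$, a gain $\gamma>0$, and $\eta\in(0,1)$. The algorithm keeps a score $S(t,\vt)$ for each candidate $\vt\in\Omega$ and converts the scores into a probability measure. For $S\in C(\Omega)$ put
\begin{equation}\label{eq:Phi}
R(\mu)=\frac{\|\mu-\delta_{\theta_0}\|_*^2}{2\gamma},\qquad
\Phi(S)=\max_{\mu\in\cP}\{\ip{\mu}{S}-R(\mu)\}.
\end{equation}
This concave quadratic problem has a unique maximizer $\mu_S$ (Lemma \ref{lem:max}). Let $\sigma_S\in\cH$ be the Riesz representative of $(\mu_S-\delta_{\theta_0})/\gamma$. The compensator is
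\begin{equation}\label{eq:comp}
\hat f=\ip{\mu_S}{f(\x,\cdot,t)}.
\end{equation}
Thus (\ref{eq:control}) is an average of certainty-equivalence controls. If $\Omega$ is connected, it equals one of them at each instant.

Choose a continuous function $\ell(\x,\xi,t)\geq0$ such that $|f(\x,\vt,t)-f(\xi,\vt,t)|\le\ell\,\|\x-\xi\|$ for all $\vt\in\Omega$. Introduce the filter
\begin{equation}\label{eq:filter}
\dot\xi=\ip{\mu_S}{\bff(\x,\cdot)}+\bfg(\x)u+k\e,\qquad
\e=\x-\xi,\qquad k=1+\frac{4\ell^2+\|\bfb\|^2}{\eta},
\end{equation}
and put
\[
a(t,\vt)=f(\xi(t),\vt,t),\qquad \bfq(t,\vt)=\bff(\x,\vt)-\bfb(\x,t)f(\x,\vt,t).
\]
Our {\it virtual algorithm} is
\begin{equation}\label{eq:virtual}
\dot S=(\dot\psi+\varphi)\,a+\e^T\bfq+\sigma_S-S.
\end{equation}
The first term reduces the mismatch. The second cancels the effect of the unknown parameter on the filter error. The term $\sigma_S-S$ keeps the scores bounded. Since $a$ is evaluated at $\xi$, whose derivative is known, (\ref{eq:virtual}) always has the {\it finite form}
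\begin{equation}\label{eq:finite}
\begin{split}
S&=\psi a+S_I,\qquad \dot S_I=\varphi a-\psi\dot a+\e^T\bfq+\sigma_S-S,\\
\dot a&=\frac{\partial f}{\partial\x}(\xi,\vt,t)\,\dot\xi+\frac{\partial f}{\partial t}(\xi,\vt,t),
\end{split}
\end{equation}
where $\dot\xi$ stands for the right-hand side of (\ref{eq:filter}). If $f$ is only Lipschitz, $\dot a$ means its upper directional derivative along $(\dot\xi,1)$. In that case $S$ is continuous with values in $C(\Omega)$, and each $S_I(\cdot,\vt)$ is absolutely continuous and satisfies (\ref{eq:finite}) almost everywhere. The initial conditions are $\xi(t_0)=\x_0$ and $S(t_0)=0$.

\begin{thm}[Boundedness]\label{thm:main}
For every $\theta\in\Omega$, the closed loop (\ref{eq:plant})--(\ref{eq:error}), (\ref{eq:comp}), (\ref{eq:filter}), (\ref{eq:finite}) has a solution. Every maximal solution has the following properties.

P1) For every $T$ in its interval of existence,
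\begin{equation}\label{eq:P1}
\begin{split}
\|\Delta\|_{2,[t_0,T]}^2&+(1-\eta)\|\Delta+\eps\|_{2,[t_0,T]}^2
+\frac{\|\mu_{S(T)}-\delta_\theta\|_*^2}{\gamma}+\|\e(T)\|^2\\
&\le\frac{\|\theta-\theta_0\|^2}{\gamma}+\|\eps\|_{2,[t_0,T]}^2 .
\end{split}
\end{equation}
Suppose in addition that Assumptions \ref{as:psi} and \ref{as:gain} hold and $\eps\in L_2[t_0,\infty]$. Then:

P2) The solution exists for all $t\ge t_0$, the signals $\x,\psi,\xi$ are bounded, and
\[
\|\psi\|_{\infty,[t_0,\infty]}\le\gamma_{\infty,2}\Bigl(\psi_0,\ (1-\eta)^{-1/2}\bigl(\|\theta-\theta_0\|^2/\gamma+\|\eps\|^2_{2,[t_0,\infty]}\bigr)^{1/2}\Bigr).
\]

P3) Under H\ref{h:1}, $S$ and $S_I$ are bounded in $C(\Omega)$. If also (\ref{eq:target}) has an $L_2\mapsto L_p$ gain for some $p\in[1,\infty)$, then $\psi(t)\to0$.

P4) Under H\ref{h:1} and H\ref{h:2}, $\Delta(t)\to0$.

P5) Let $\bff,\bfg,\bfb,f,\varphi,\ell,(L_\bfg\psi)^{-1},\partial\psi/\partial t$ be $C^\infty$, and let them and each of their derivatives be locally bounded uniformly in $t$. Then the algorithm is regular, and its state $(\xi,S_I)$ is bounded in $\R^n\times\cH$.
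\end{thm}

For comparison, Theorem 1 of \cite{TPL} gives, under its three structural assumptions and with gain matrix $\Gamma$,
\[
\|\Delta\|_{2}\le\Bigl(\frac D2(\theta-\theta_0)^T\Gamma^{-1}(\theta-\theta_0)\Bigr)^{1/2}+\frac{D}{D_1}\|\eps\|_2 .
\]
With $\gamma=2\lambda_{\max}(\Gamma)/D$, inequality (\ref{eq:P1}) implies this bound with $1$ in place of $D/D_1$. In P2 the coefficient of $\|\eps\|_2$ drops from $1+D/D_1$ to any prescribed number above one. Properties P3 and P4 no longer require bounded $\eps$. As in \cite{TPL}, the target dynamics is reproduced exactly when $\theta_0=\theta$ and $\eps=0$.

Property P1 also yields a parameter estimate. Let $\hat\theta(t)$ be any minimizer over $\vt\in\Omega$ of $\|f(\x(\cdot),\vt,\cdot)-\hat f\|_{2,[t_0,t]}$. This estimate is not fed back.

\begin{cor}[Convergence]\label{cor:conv}
Under the conditions of P2, $\hat\theta(t)\to\theta$ provided that
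\begin{equation}\label{eq:exc}
\int_{t_0}^\infty\bigl(f(\x(t),\vt,t)-f(\x(t),\theta,t)\bigr)^2dt=\infty\quad\text{for all }\vt\in\Omega\setminus\{\theta\}.
\end{equation}
\end{cor}

Condition (\ref{eq:exc}) is the analogue of Wu's condition in nonlinear regression \cite{Wu}. Under H\ref{h:1} and H\ref{h:2} its integrand is uniformly continuous, so it follows from the nonlinear persistent excitation condition of \cite{TPL}. If it fails at $\vt$, replacing $\theta$ by $\vt$ in (\ref{eq:error}) merely replaces $\eps$ by another $L_2$ disturbance.

We now ask whether the gain or the order of the algorithm can be reduced. Consider the systems
\begin{equation}\label{eq:test}
\dot x_1=-x_2,\qquad \dot x_2=x_1,\qquad \dot x_3=f(x_1,x_2,\theta)+u+\eps,\qquad \x(0)=(1,0,0)^T,
\end{equation}
with smooth $f$, $\psi=x_3$ and $\varphi=\psi$. They satisfy Assumptions \ref{as:psi} and \ref{as:gain}. Write $f_\theta(t)=f(\cos t,\sin t,\theta)$. We say that an algorithm {\it has gain} $\beta$ if there are constants $C_\theta$ such that, for all $\theta\in\Omega$, all continuous $\eps$ and all $T$, the solution exists on $[0,T]$ and
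\[
\|\Delta\|_{2,[0,T]}\le C_\theta+\beta\|\eps\|_{2,[0,T]}.
\]

\begin{thm}[Optimality]\label{thm:opt}
The following statements hold for system (\ref{eq:test}) with feedback (\ref{eq:control}).

1) If the functions $f_\theta$ are not all equal, no deterministic causal algorithm has gain $\beta<1$.

2) If the functions $f_\theta$ span an infinite-dimensional space, no regular algorithm of finite order both has gain $1$ and keeps the closed-loop state bounded for all bounded continuous $\eps$.

3) There is $f\in C^\infty(\R^3)$, with $\Omega=[0,1]$, that has the following property. Take any regular algorithm of finite order that keeps the closed-loop state bounded for every $\theta\in\Omega$ and every continuous $\eps\in L_2$. Then for each $\eps_0>0$ there are $\theta\in\Omega$ and a continuous $\eps$ such that
\[
\|\eps\|_{2,[0,\infty]}\le\eps_0,\qquad \|\Delta\|_{2,[0,\infty]}=\infty .
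\]
\end{thm}

On every system (\ref{eq:test}), the algorithm of Theorem \ref{thm:main} with a smooth time-invariant $\ell$ is regular and has gain $1$. Its state is bounded both for $L_2$ and for bounded disturbances (see the end of the proof of Theorem \ref{thm:main}). Hence finite order is the only obstacle in statements 2 and 3. Statement 2 applies even to $f=\theta x_1+\frac12\sin(\theta x_1)$ with $\Omega=[1,2]$, which satisfies all the assumptions of \cite{TPL}. Statement 3 shows that the theorem of \cite{TPL}, with its structural assumptions deleted, is false for regular algorithms of finite order.

\section{Discussion}

{\it Parameters without a known bound.} The set $\Omega$ was used in the design. This knowledge can be dispensed with, at no cost in the disturbance gain.

\begin{cor}\label{cor:unb}
Let $\theta$ range over $\R^d$, and let the regularity conditions of Section 3, including H\ref{h:1} and H\ref{h:2} where they are used, hold on every compact set of parameters. Then there are a derivative-free algorithm and a continuous function $C:\R^d\to\R_+$, independent of $\gamma$ and with $C(\theta_0)=0$, such that
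\[
\|\Delta\|_{2,[t_0,T]}^2+(1-\eta)\|\Delta+\eps\|_{2,[t_0,T]}^2\le C(\theta)/\gamma+\|\eps\|_{2,[t_0,T]}^2 .
\]
Properties P2--P4 hold with $C(\theta)$ in place of $\|\theta-\theta_0\|^2$.
\end{cor}

{\it Uncertainties that are only continuous in the state.} The Lipschitz condition on $f$ can also be dropped. Given $c>0$, use a partition of unity to find a smooth $\tilde f$ with $|\tilde f-f|\le ce^{-(t-t_0)}$. Define $a$ and $\ell$ from $\tilde f$, and replace $\eta$ by $\eta/2$ in (\ref{eq:filter}). The bound for $\dot V$ in the proof of Theorem \ref{thm:main} acquires the term
\[
2ce^{-(t-t_0)}|\zeta|\le\eta\zeta^2/4+4c^2e^{-2(t-t_0)}/\eta .
\]
Hence P1--P4 hold with $4c^2/\eta$ added to $\|\theta-\theta_0\|^2/\gamma$. The filter gain may now grow with time.

{\it Limitations.} The filter uses the model of the whole vector field $\bff$. The output of the algorithm is a measure, and no rate is claimed for the point estimate in Corollary \ref{cor:conv}. Statements 2 and 3 of Theorem \ref{thm:opt} do not exclude finite-dimensional schemes that are non-Lipschitz or have unbounded gains, and they do not concern the weaker goal $\psi\to0$. We do not know whether statement 3 can hold with an analytic $f$.

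\section{Example}

Consider
\[
\dot x_1=x_2,\qquad \dot x_2=\sin(\theta x_1)+u+\eps,\qquad \theta\in[0,\Theta].
\]
In \cite[Section 5]{TPL} this nonlinearity is treated for $\theta\in[0.6,1.4]$, by steering the state into regions of monotonicity and assuming sufficiently strong excitation. Here $\Theta$ is arbitrary.

Take $\psi=x_1+x_2$ and $\varphi=\psi^3-\psi$, so that the target dynamics is bistable and $\psi=0$ is unstable. Assumption \ref{as:psi} holds because $\dot x_1=-x_1+\psi$. Along (\ref{eq:target}) we have $\psi\dot\psi\le2\psi^2-\psi^4+\zeta^2/4$. Hence $\psi^2\le\max\{\psi_0^2,2\}+\|\zeta\|_2^2/2$, and Assumption \ref{as:gain} holds.

We have $f=x_2+\sin(\vt x_1)$, $\bfb=(0,1)^T$ and $\bfq=(x_2,-x_2)^T$. The filter gives $\xi_1=x_1$. Terms of $S$ that do not depend on $\vt$ do not affect $\mu_S$ and can be omitted. The controller therefore reduces to
\[
\begin{split}
u&=-x_2+\psi-\psi^3-\int_0^\Theta\sin(\vt x_1)\,\mu_S(d\vt),\qquad S=\psi\sin(\vt x_1)+S_I,\\
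\dot S_I&=(\psi^3-\psi)\sin(\vt x_1)-\psi\,\vt x_2\cos(\vt x_1)+\sigma_S-S .
\end{split}
\]
By Theorem \ref{thm:main}, for every initial state of the plant and every continuous $\eps\in L_2$, all signals are bounded, $\Delta\to0$, and $\|\Delta\|_2^2\le(\theta-\theta_0)^2/\gamma+\|\eps\|_2^2$.

\section{Conclusion}

Finite mismatch energy, and with it adaptation to unstable target dynamics, does not depend on any structure of the parametrization. It is attainable for every continuous parametrization, with the optimal disturbance gain of the linear case. Structural conditions such as those of \cite{TPL} serve to keep the algorithm finite-dimensional. Without them, a regular algorithm may need infinitely many states even for a single unknown parameter.

\section{Appendix. Proofs}

\begin{lem}\label{lem:max}
For each $S\in C(\Omega)$ the maximizer in (\ref{eq:Phi}) exists and is unique. For all $\nu\in\cP$ and $S'\in C(\Omega)$,
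\begin{align}
\ip{\mu_S-\nu}{S-\sigma_S}&\ge0,\label{eq:La}\\
\Phi(S)-\ip{\nu}{S}+R(\nu)&\ge\|\mu_S-\nu\|_*^2/(2\gamma),\label{eq:Lb}\\
\|\mu_S-\mu_{S'}\|_*^2&\le\gamma\ip{\mu_S-\mu_{S'}}{S-S'}.\label{eq:Lc}
\end{align}
The map $S\mapsto\mu_S$ is continuous for the weak topology on $\cP$, and $S\mapsto\sigma_S$ is continuous into $\cH$. Along any $C^1$ curve in $C(\Omega)$ we have $\frac{d}{dt}\Phi(S)=\ip{\mu_S}{\dot S}$.
\end{lem}

{\it Proof.} The set $\cP$ is weakly compact and $R$ is weakly lower semicontinuous, so a maximizer exists. It is unique because $R$ is strictly convex. Expanding the square in $R$ gives
\[
\Phi(S)-\ip{\nu}{S}+R(\nu)=\ip{\mu_S-\nu}{S-\sigma_S}+\|\mu_S-\nu\|_*^2/(2\gamma).
\]
The left-hand side is non-negative. Replace $\nu$ by $\mu_S+\tau(\nu-\mu_S)$, divide by $\tau$, and let $\tau\downarrow0$. This gives (\ref{eq:La}), and (\ref{eq:Lb}) follows. Adding (\ref{eq:La}) for the pairs $(S,\mu_{S'})$ and $(S',\mu_S)$ gives (\ref{eq:Lc}).

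In particular, $\|\mu_S-\mu_{S'}\|_*^2\le2\gamma\|S-S'\|_C$. This proves continuity of $\sigma_S$ and, since $\cH$ is dense in $C(\Omega)$, weak continuity of $\mu_S$. The formula for the derivative now follows from
\[
\ip{\mu_S}{S'-S}\le\Phi(S')-\Phi(S)\le\ip{\mu_{S'}}{S'-S}.
\]
\done

{\it Proof of Theorem \ref{thm:main}.} Write $\zeta=\dot\psi+\varphi=\Delta+\eps$ and $\mu=\mu_S$. For each $\vt$ the function $a(\cdot,\vt)$ is locally Lipschitz, with derivative $\dot a$ almost everywhere. By the product rule, (\ref{eq:finite}) is equivalent to
\begin{equation}\label{eq:S}
\dot S=-S+\zeta a+\e^T\bfq+\sigma_S .
\end{equation}
The right-hand side is continuous with values in $C(\Omega)$, so $S$ is a $C^1$ curve.

In the variables $Y=(\x,\psi,\xi,S)$ the closed loop has the form $\dot Y=-Y+F(Y,t)$. By Lemma \ref{lem:max}, $F$ is continuous. It maps bounded sets to precompact sets, because $a$ and $\bfq$ are continuous functions of finite-dimensional variables and $\sigma_S$ is bounded in $\cH$. Schauder's theorem, applied to the variation of constants formula, gives a local solution. A solution that is bounded on a finite interval has bounded derivative there. It therefore has a limit at the endpoint and can be continued.

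Let us prove P1. Consider
\[
V=\Phi(S)-S(\theta)+R(\delta_\theta)+\tfrac12\|\e\|^2 .
\]
By (\ref{eq:Lb}), (\ref{eq:delta}) and $\Phi(0)=0$,
\begin{equation}\label{eq:V}
2V\ge\|\mu-\delta_\theta\|_*^2/\gamma+\|\e\|^2,\qquad 2V(t_0)\le\|\theta-\theta_0\|^2/\gamma .
\end{equation}
We have $\ip{\mu-\delta_\theta}{f(\x,\cdot,t)}=-\Delta$. Consequently
\[
\ip{\mu-\delta_\theta}{a}=-\Delta+\rho,\qquad |\rho|\le2\ell\|\e\| .
\]
Subtracting (\ref{eq:filter}) from (\ref{eq:plant}) and substituting $\eps=\zeta-\Delta$ gives
\begin{equation}\label{eq:e}
\dot\e=-\ip{\mu-\delta_\theta}{\bfq}+\bfb\zeta-k\e .
\end{equation}
By Lemma \ref{lem:max}, $\dot V=\ip{\mu-\delta_\theta}{\dot S}+\e^T\dot\e$. The two terms containing $\bfq$ cancel, and $\ip{\mu-\delta_\theta}{\sigma_S-S}\le0$ by (\ref{eq:La}). Hence
\begin{equation}\label{eq:dV}
\dot V\le-\Delta\zeta+(\rho+\e^T\bfb)\zeta-k\|\e\|^2 .
\end{equation}
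The middle term is at most
\[
(2\ell+\|\bfb\|)\|\e\||\zeta|\le\frac\eta2\zeta^2+\frac{4\ell^2+\|\bfb\|^2}{\eta}\|\e\|^2 .
\]
Also $2\Delta\zeta=\Delta^2+\zeta^2-\eps^2$. By the choice of $k$,
\begin{equation}\label{eq:diss}
2\dot V\le\eps^2-\Delta^2-(1-\eta)\zeta^2-2\|\e\|^2 .
\end{equation}
Integration and (\ref{eq:V}) give P1.

Let us prove P2. Property P1 bounds $\|\zeta\|_{2,[t_0,T]}$ and $\|\e(T)\|$ independently of $T$. Assumption \ref{as:gain} gives the stated bound for $\psi$. Assumption \ref{as:psi} then bounds $\x$, and hence $\xi$. On a finite interval the last three terms of (\ref{eq:S}) are therefore bounded, and so is $S$. Thus a maximal solution is global.

Let us prove P3. Under H\ref{h:1} the last three terms of (\ref{eq:S}) have total norm at most $c(1+|\zeta|)$, with $c$ constant. Hence
\begin{equation}\label{eq:Sb}
\|S(t)\|_C\le c\int_{t_0}^te^{-(t-\tau)}(1+|\zeta(\tau)|)\,d\tau\le c\,(1+\|\zeta\|_{2,[t_0,\infty]}),
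\end{equation}
and $S_I=S-\psi a$ is bounded too. The derivative $\dot\psi=-\varphi+\zeta$ is the sum of a bounded function and an $L_2$ function, so $\psi$ is uniformly continuous. If $\psi\in L_p$, Barbalat's lemma gives $\psi\to0$.

Let us prove P4. By H\ref{h:1} and H\ref{h:2}, $u$ is bounded. So $\|\dot\x\|$ and $\|\dot S\|_C$ are each bounded by a constant plus an $L_2$ function, and $\x$, $S$ are uniformly continuous. By (\ref{eq:Lc}), $\mu(t)$ is uniformly continuous in $\|\cdot\|_*$. By H\ref{h:2}, the curve $f_t=f(\x(t),\cdot,t)$ is uniformly continuous in $C(\Omega)$, and its range is precompact by the Arzel\`a--Ascoli theorem. For any $\tau>0$ this range lies within distance $\tau$ of a finite subset of $\cH$. Thus, for some constant $c_\tau$,
\[
|\Delta(t)-\Delta(t')|\le2\|f_t-f_{t'}\|_C+2\tau+c_\tau\|\mu(t)-\mu(t')\|_* .
\]
So $\Delta$ is uniformly continuous. Since $\Delta\in L_2$, it tends to zero.

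Let us prove P5. Under its hypotheses, $f$, its first derivatives, and the components of $\bff$ and $\bfq$ are $\cH$-valued functions of the state. They are bounded and Lipschitz on bounded sets, uniformly in $t$. For $S,S'\in\cH$, inequality (\ref{eq:Lc}) gives
\[
\|\sigma_S-\sigma_{S'}\|_\cH=\|\mu_S-\mu_{S'}\|_*/\gamma\le\|S-S'\|_\cH .
\]
The right-hand sides of (\ref{eq:comp}), (\ref{eq:filter}) and (\ref{eq:finite}) are built from such maps by sums, compositions and bounded bilinear operations. The algorithm is therefore regular. Estimate (\ref{eq:Sb}) now holds in the norm of $\cH$, which proves P5.

Finally, consider system (\ref{eq:test}) with a bounded disturbance. The function $f$ is bounded along the motion, so $\hat f$, $\zeta$, $\x$ and $\bfq$ are bounded. Since $k\ge1$, equation (\ref{eq:e}) bounds $\e$. Equation (\ref{eq:S}) then bounds $S$ in $\cH$. This justifies the claim made after Theorem \ref{thm:opt}.
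\done

{\it Proof of Corollary \ref{cor:conv}.} By minimality and the triangle inequality, for $t\ge T$,
\[
\|f(\x(\cdot),\hat\theta(t),\cdot)-f(\x(\cdot),\theta,\cdot)\|_{2,[t_0,T]}\le2\|\Delta\|_{2,[t_0,\infty]}<\infty .
\]
For fixed $T$ this bound passes to any limit point $\vt$ of $\hat\theta(t)$. Letting $T\to\infty$ and using (\ref{eq:exc}) gives $\vt=\theta$. As $\Omega$ is compact, $\hat\theta(t)\to\theta$.
\done

The proof of Theorem \ref{thm:opt} uses the Gaussian waist inequality.

\begin{lem}[Gromov \cite{Gromov}; Theorem 1.1 in \cite{Klartag}]\label{lem:waist}
Let $1\le N\le M$, and let $\Xi:\R^M\to\R^N$ be continuous. Let $G$ and $G'$ be standard Gaussian vectors in $\R^M$ and $\R^N$. Then some fiber $Z=\Xi^{-1}(X)$ satisfies
\[
\Pr\{\operatorname{dist}(G,Z)\le r\}\ge\Pr\{\|G'\|\le r\}\quad\text{for all }r>0 .
\]
In particular, $Z$ is non-empty and $\mathbb E\operatorname{dist}(G,Z)^2\le N$.
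\end{lem}

{\it Proof of Theorem \ref{thm:opt}.} The closed loop depends on $\theta$ and $\eps$ only through the input $y=f_\theta+\eps$.

Let us prove statement 1. Take $f_\theta\ne f_{\theta'}$. The input $y=f_\theta$ arises both from $(\theta,0)$ and from $(\theta',f_\theta-f_{\theta'})$, and $\hat f$ is the same in both cases. Hence
\[
\|f_\theta-f_{\theta'}\|_{2,[0,T]}\le C_\theta+C_{\theta'}+\beta\|f_\theta-f_{\theta'}\|_{2,[0,T]} .
\]
By periodicity the norm tends to infinity with $T$, so $\beta\ge1$.

For a regular algorithm of finite order put $X=(\psi,z)\in\R^N$ and $B=(1,0,\dots,0)^T$. The closed loop is
\begin{equation}\label{eq:loop}
\dot X=\mathcal A(X,t)+By(t),\qquad \hat f=h(X,t),
\end{equation}
where $\mathcal A$ and $h$ are Lipschitz in $X$ on bounded sets, uniformly in $t$. We call $I_k=[2\pi k,2\pi(k+1)]$ the $k$-th window. For the rest of this proof we identify $L_2(I_k)$ with $L_2(I_0)$ by translation and denote its norm by $\|\cdot\|$.

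Let us prove statement 2. Suppose that such an algorithm exists. Choose linearly independent functions $f_{\theta_1},\dots,f_{\theta_{N+2}}$. For $\lambda$ in the probability simplex $\Lambda$, which has dimension $N+1$, apply the input $y_\lambda=\sum_i\lambda_if_{\theta_i}$. Let $X_\lambda$ be the solution, and put $\zeta_\lambda=y_\lambda-\hat f$. For each $i$ this input arises from $\theta_i$ and the bounded disturbance $y_\lambda-f_{\theta_i}$. So $X_\lambda$ is bounded, and gain $1$ implies
\begin{equation}\label{eq:mix}
\|\zeta_\lambda\|_{2,[0,T]}^2=\sum_i\lambda_i\Bigl(\|f_{\theta_i}-\hat f\|_{2,[0,T]}^2-\|f_{\theta_i}-y_\lambda\|_{2,[0,T]}^2\Bigr)=O(\sqrt T).
\end{equation}

For some integer $r$, the set $\Lambda_r=\{\lambda:\sup_t\|X_\lambda(t)\|\le r\}$ has positive outer measure in $\Lambda$. Write (\ref{eq:loop}) as $\dot X=\mathcal A+Bh+B\zeta_\lambda$, with $y_\lambda=h+\zeta_\lambda$. Linear independence and Gronwall's inequality give constants $c,K>0$ such that, for $\lambda,\lambda'\in\Lambda_r$ and all $k$,
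\[
c\|\lambda-\lambda'\|\le\|y_\lambda-y_{\lambda'}\|\le K\bigl(\|X_\lambda(2\pi k)-X_{\lambda'}(2\pi k)\|+\|\zeta_\lambda\|_{2,I_k}+\|\zeta_{\lambda'}\|_{2,I_k}\bigr).
\]
For small $\tau$, the set $\Lambda_r$ contains a finite $\tau$-separated subset with at least $c'\tau^{-N-1}$ points, where $c'>0$ does not depend on $\tau$. By (\ref{eq:mix}) there is a window on which $\|\zeta_\lambda\|_{2,I_k}\le c\tau/(4K)$ for all these points. The corresponding states $X_\lambda(2\pi k)$ are $c\tau/(2K)$-separated and lie in a fixed ball of $\R^N$. There can be only $O(\tau^{-N})$ of them, which is a contradiction as $\tau\to0$.

Let us prove statement 3. The idea is to use a small disturbance on each window to bring the loop to a state that does not depend on the part of the uncertainty still to be learned.

{\it Step 1: the plant.} For $n\ge1$ put $M_n=2^n$. Let $E_n\subset L_2(I_0)$ be the $M_n$-dimensional space with orthonormal basis $\pi^{-1/2}\sin jt$, $M_n<j\le2M_n$. Termwise integration and the Cauchy--Schwarz inequality give
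\begin{equation}\label{eq:osc}
\max_t\Bigl|\int_0^tv(\tau)\,d\tau\Bigr|\le\frac{2\|v\|}{\sqrt{M_n}},\qquad v\in E_n .
\end{equation}
We also regard elements of $E_n$ as polynomials in $(x_1,x_2)$, by replacing $\sin jt$ with $\operatorname{Im}(x_1+ix_2)^j$.

Let $\mathcal N_n\ni0$ be a finite subset of the ball $\{v\in E_n:\|v\|^2\le8M_n\}$ such that every point of the ball is within distance $1$ of $\mathcal N_n$. To each word $(v_1,\dots,v_n)$ with $v_i\in\mathcal N_i$ assign a non-degenerate closed subinterval of $[0,1]$. Do this so that distinct words of equal length have disjoint intervals, and the interval of a word lies in those of its prefixes. Choose a smooth compactly supported $c_n:\R\to E_n$ that equals $v_n$ on the interval of each word $(v_1,\dots,v_n)$. Define
\[
f(x_1,x_2,\theta)=\sum_{n\ge1}a_n\,c_n(\theta)(x_1,x_2),\qquad a_n=(T_nM_n)^{-1/2}.
\]
The integers $T_n$ are chosen successively, large enough for two conditions. First, the $n$-th term and its derivatives of order at most $n$ are bounded by $2^{-n}$ for $x_1^2+x_2^2\le n^2$. Second, $a_n\sqrt{8M_n}\le a_{n-1}/2$ for $n\ge2$.

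Then $f\in C^\infty$, and it does not depend on the algorithm. For every sequence $v_n\in\mathcal N_n$ the nested intervals contain a point $\theta$, and
\begin{equation}\label{eq:tail}
f_\theta=\sum_na_nv_n,\qquad \Bigl\|\sum_{i>n}a_iv_i\Bigr\|\le\frac12\sum_{i\ge n}a_i\le a_n .
\end{equation}

{\it Step 2: the input.} Fix an algorithm as in the statement. Any continuous input on a finite interval coincides there with $f_0+\eps$ for some continuous $\eps$ of compact support. So the solution of (\ref{eq:loop}) exists on the whole interval, and it depends continuously on the input.

Choose $n_0\ge1$ with $M_{n_0}\ge N$, and put $v_n=0$ for $n<n_0$. Divide the time axis into consecutive stages $n=n_0,n_0+1,\dots$, where stage $n$ consists of $T_n$ windows. All inputs below vanish at the ends of the windows, so their concatenations are continuous.

Suppose that $v_i$ for $i<n$, and the input before stage $n$, have been chosen. Put $P_n=\sum_{i<n}a_iv_i$. We define states $X_k$ at the times $2\pi k$ of this stage, beginning with the actual state at its start. Given a state $X_k$ reachable at time $2\pi k$, and $w\in E_n$, let $\Xi_k(w)$ be the state reached from $X_k$ at the end of $I_k$ under the input $P_n+a_nw$. Lemma \ref{lem:waist} provides a point $X_{k+1}$ whose fiber $Z_k=\Xi_k^{-1}(X_{k+1})$ is closed and non-empty, with
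\[
\mathbb E\operatorname{dist}(G,Z_k)^2\le N,
\]
where $G$ is standard Gaussian in $E_n$. In particular, $X_{k+1}$ is reachable. Let $h_k$ be the output $\hat f$ on $I_k$ from the state $X_k$ under the input $P_n$, and put $d_k=(h_k-P_n)/a_n$. None of these objects depends on $v_n$, which has not yet been chosen.

We claim that some value $G_n$ of $G$ satisfies
\begin{equation}\label{eq:three}
\|G_n\|^2\le8M_n,\qquad
\frac1{T_n}\sum_k\operatorname{dist}(G_n,Z_k)^2\le8N,\qquad
\frac1{T_n}\sum_k\|G_n-d_k\|^2\ge\frac{M_n}4 ,
\end{equation}
where the sums run over the windows of stage $n$. By Markov's inequality, each of the first two conditions fails with probability at most $1/8$. The third average is at least $\|G-\bar d\|^2$, where $\bar d$ is the projection onto $E_n$ of the mean of the $d_k$. Since $\mathbb E\exp(-\|G-\bar d\|^2)\le3^{-M_n/2}$ and $M_n\ge2$, the third condition fails with probability at most $(e^{1/4}/\sqrt3)^{M_n}<0.6$. The three probabilities sum to less than one, which proves the claim.

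Choose $v_n\in\mathcal N_n$ with $\|v_n-G_n\|\le1$, and let $w_k$ be a point of $Z_k$ nearest to $G_n$. On $I_k$ apply the input $y=P_n+a_nw_k$. Since $w_k\in Z_k$, the solution passes through all the states $X_k$. This completes stage $n$.

{\it Step 3: the disturbance.} Let $\theta$ correspond to the sequence $(v_n)$, and put $\eps=y-f_\theta$. By (\ref{eq:tail}),
\[
f_\theta=P_n+a_n(G_n+r_n),\qquad\|r_n\|\le2 .
\]
On a window of stage $n$ we have $\eps=a_n(w_k-G_n-r_n)$. By (\ref{eq:three}), the energy of $\eps$ over that stage is at most $a_n^2T_n(16N+8)=(16N+8)/M_n$. So $\eps$ is continuous and
\[
\|\eps\|_{2,[0,\infty]}^2\le(16N+8)\,2^{1-n_0},
\]
which is at most $\eps_0^2$ if $n_0$ was chosen large enough. By hypothesis, the solution stays in a ball of some radius $r$.

{\it Step 4: the mismatch.} Let $L$ be a Lipschitz constant of $\mathcal A$ and $h$ on the ball of radius $r+1$, and put $D_k=\max_t|\int_0^ta_nw_k\,d\tau|$. By (\ref{eq:three}) and $N\le M_n$, we have $\sum_k\|w_k\|^2\le32T_nM_n$. So (\ref{eq:osc}) gives
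\[
\sum_kD_k^2\le128/M_n .
\]
On $I_k$, compare the actual solution with the solution from $X_k$ under the input $P_n$. By Gronwall's inequality they differ by at most $e^{2\pi L}D_k$ as long as the latter stays in the ball of radius $r+1$. For large $n$ this bound is less than $1$, so it stays there throughout the window. Hence $\|\hat f-h_k\|\le KD_k$ on $I_k$, with $K=\sqrt{2\pi}Le^{2\pi L}$.

On the same window,
\[
\Delta=a_n(G_n-d_k)+a_nr_n-(\hat f-h_k).
\]
By (\ref{eq:three}) and the triangle inequality, for large $n$ the $L_2$ norm of $\Delta$ over stage $n$ is at least
\[
\frac12-\frac{2+12K}{\sqrt{M_n}} .
\]
This tends to $1/2$. There are infinitely many stages, so $\Delta\notin L_2$.
\done

{\it Proof of Corollary \ref{cor:unb}.} For an integer $j\ge1$, let $K_j(\vt)$ be a locally bounded function that bounds $|f|$, $\|\bff\|$ and the Lipschitz constant of $f$ in $(\x,t)$ over $\|\x\|\le j$, $t\le j$. If H\ref{h:1} is assumed, let it also bound $|f|$ for $\|\x\|\le j$ and all $t$. Choose a continuous $W\ge1$ such that $W(\vt)\ge\|\vt\|(1+K_j(\vt))$ whenever $j\le\|\vt\|$.

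Identify $\R^d$ homeomorphically with the open unit ball, and let $\Omega$ be the closed ball. Extend $f/W$, $\bff/W$ and $1/W$ by zero to its boundary. The extensions satisfy the regularity conditions of Section 3 on $\Omega$, including H\ref{h:1} and H\ref{h:2} when these are assumed. In the algorithm replace $f$ and $\bff$ by $f/W$ and $\bff/W$, each $\delta_\vt$ by $W(\vt)\delta_\vt$, and $\cP$ by the weakly closed convex set
\[
\cP_W=\{\mu\ge0\text{ finite}:\ \ip{\mu}{1/W}=1\}.
\]
The true uncertainty is now represented by $W(\theta)\delta_\theta\in\cP_W$. Since $\ip{\mu}{1}\le\|1\|_\cH\|\mu\|_*$, the penalty $R$ grows quadratically with the mass of $\mu$. For $S$ in a bounded set, the maximization is therefore confined to a weakly compact set of measures of bounded mass. So Lemma \ref{lem:max} and the existence argument remain valid.

Put $\chi=\ell(1+\ip{\mu}{1})+\|\bfb\|$, and use the adaptive filter gain
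\[
k=1+\kappa\chi^2,\qquad \dot\kappa=\gamma\chi^2\|\e\|^2,\qquad \kappa(t_0)=W(\theta_0)^2/(2\eta).
\]
Now $|\rho|\le\ell(\ip{\mu}{1}+W(\theta))\|\e\|$. With $\kappa^*=W(\theta)^2/(2\eta)$, the middle term of (\ref{eq:dV}) is at most
\[
W(\theta)\chi\|\e\||\zeta|\le\eta\zeta^2/2+\kappa^*\chi^2\|\e\|^2 .
\]
After adding $(\kappa-\kappa^*)^2/(2\gamma)$ to $V$, we obtain (\ref{eq:diss}) again. Moreover $2V(t_0)=C(\theta)/\gamma$, where
\[
C(\theta)=\|W(\theta)\delta_\theta-W(\theta_0)\delta_{\theta_0}\|_*^2+(\kappa^*-\kappa(t_0))^2 .
\]
This proves the stated inequality. The bound on $V$ also bounds $\kappa$, $\|\sigma_S\|_\cH$ and the mass of $\mu$. With this mass bound in place of $1$, the proofs of P2--P4 apply without further change.
\done

\end{document}
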